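\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rep}{\mathrm{Rep}_k}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

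\title{A short proof of the category decomposition of
$\mathrm{Rep}_k(\mathrm{SL}_n(F))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cui proved that the category of smooth $\ell$-modular representations of a
Levi subgroup $\rM'$ of $p$-adic $\SL_n$ is a product of factors indexed by
supercuspidal pairs, taken up to unramified twist and conjugation by the
corresponding Levi subgroup $\rM$ of $\GL_n$. We deduce this theorem from one
elementary lemma: restriction to $\rM'$ followed by compact induction to $\rM$
preserves every factor of $\Rep(\rM)$ that is stable under twisting by
characters of the determinant. The deduction uses no types and no projective
or injective objects. We also give a short proof of Cui's description of the
supercuspidal blocks.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $F$ is a non-archimedean local field whose residue field has
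characteristic $p$, and representations are smooth, with coefficients in an
algebraically closed field $k$ of characteristic $\ell\neq p$. The
representations of a locally profinite group $\rH$ form a category
$\Rep(\rH)$. A \textbf{category decomposition}
\[
\cC\cong\prod_{\alpha}\cC_\alpha
\]
of a full sub-category $\cC$ of $\Rep(\rH)$ is a family of full
sub-categories $\cC_\alpha$ of $\cC$, its \textbf{factors}, such that
\begin{itemize}
\item every $V\in\cC$ is a direct sum $\bigoplus_\alpha V_\alpha$ with
$V_\alpha\in\cC_\alpha$;
\item all morphisms between objects of two different factors vanish.
\end{itemize}
A non-zero factor which cannot be decomposed further is a \textbf{block}.

For a reductive $p$-adic group and $\ell=0$, Bernstein \cite{BD} showed that
the blocks correspond to inertial classes of supercuspidal pairs. For
$\GL_n(F)$ this remains true when $\ell>0$, by work of Vign\'eras \cite{V2},
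Helm \cite{He} and S\'echerre--Stevens \cite{SS}. Cui \cite{C} discovered that
it fails for $\SL_2(\mathbb{Q}_5)$ with $\ell=3$, and proved that a coarser
decomposition holds for all Levi subgroups of $\SL_n(F)$. The same paper
determines the supercuspidal blocks. All the blocks were later described in
\cite{C3} when $p$ does not divide the order of the Weyl group. Both papers
obtain their decompositions from projective objects built out of types. Our
purpose is to give simpler proofs of the two theorems of \cite{C}.

\subsection{Main results}

Fix a Levi subgroup $\rM$ of $\GL_n(F)$ and put $\rM'=\rM\cap\SL_n(F)$. For a
supercuspidal pair $(\rL',\tau')$ of $\rM'$, the $\rM$-conjugates of its
unramified twists form its $\rM$-inertial class $[\rL',\tau']_{\rM}$. Write
$\SC_{\rM'}^{\rM}$ for the set of these classes. The main theorem is the
following.

\begin{thm}[{\cite[Theorem 1.1]{C}}; Theorem \ref{thm:dec} below]
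\label{thm:A}
There is a category decomposition
\[
\Rep(\rM')\cong\prod_{[\rL',\tau']_{\rM}\in\SC_{\rM'}^{\rM}}
\Rep(\rM')_{[\rL',\tau']_{\rM}},
\]
where $\Rep(\rM')_{[\rL',\tau']_{\rM}}$ consists of the representations all of
whose irreducible subquotients have supercuspidal support in
$[\rL',\tau']_{\rM}$.
\end{thm}

There is no condition on $n$, $p$, $\ell$ or the characteristic of $F$, beyond
$\ell\neq p$.

The factors with $\rL'=\rM'$ make up the \textbf{supercuspidal sub-category}
$\Rep(\rM')_{\SC}$. For an irreducible supercuspidal representation $\pi$ of
$\rM$, projective covers of types define an equivalence relation $\sim$ on the
components of $\pi|_{\rM'}$ (Definition \ref{def:sim}). Let $[\pi',\sim]$ be
the set of unramified twists of the components equivalent to a given component
$\pi'$.

\begin{thm}[{\cite[Theorem 1.2]{C}}; Theorem \ref{thm:blocks} below]
\label{thm:B}
The category $\Rep(\rM')_{\SC}$ is a product of blocks indexed by the sets
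$[\pi',\sim]$. The block $\Rep(\rM')_{[\pi',\sim]}$ consists of the
representations all of whose irreducible subquotients lie in $[\pi',\sim]$.
\end{thm}

\subsection{Structure of this paper}

Section \ref{sec:prelim} states the results that we quote. Apart from the
basic theory of smooth representations, Theorem \ref{thm:A} needs two of them:
the decomposition of $\Rep(\GL_n(F))$, and Clifford theory for the restriction
of an irreducible representation from $\rM$ to $\rM'$. Both are also inputs of
\cite{C}. The first cannot be avoided, because the case
$\rM=\GL_{n}(F)\times\GL_1(F)$ of Theorem \ref{thm:A} is that very
decomposition.

Section \ref{sec:dec} proves Theorem \ref{thm:A}. Group the blocks of
$\Rep(\rM)$ into orbits $\ft$ under twisting by characters of the determinant,
and define a sub-category of $\Rep(\rM')$ by the condition
$\ind_{\rM'}^{\rM}V\in\Rep(\rM)_{\ft}$. Lemma \ref{lem:key} says that it
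contains the restriction of each object of $\Rep(\rM)_{\ft}$. Every
representation of $\rM'$ is a quotient of a restriction, so these
sub-categories decompose $\Rep(\rM')$. Their irreducible objects are
identified afterwards.

The idea of inducing to $\rM$ is present in \cite[Lemma 3.10]{C}, where it is
applied to particular projective objects and the result is located by a
computation with types. Applying it to all representations makes those objects
unnecessary. With them go the projective covers, Heisenberg representations,
second adjunction, and the finiteness argument for sums of injectives in
\cite[\S3]{C}. Nor do we need the uniqueness of supercuspidal support for
$\rM'$, proved in \cite{C2}. For finite groups our argument reduces to the
classical theory of covering of blocks (see \cite[\S15]{Al}), and the tensor
identity on which it rests is applied to irreducible representations in
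\cite[Proposition 2.6]{C1} and \cite[Lemma 2.1]{HV}. The additional point here
is to treat arbitrary representations and the non-compact quotient
$\rM/\rM'$.

Section \ref{sec:sc} proves Theorem \ref{thm:B}. Types occur in its statement,
and we quote their construction from \cite{C1}. We obtain the decomposition
from the same projective objects as in \cite[\S4]{C}. An explicit embedding
and an eigenvalue argument replace the study of weak intertwining, of
filtrations and of $\ell$-adic lifts made there.

\section{Preliminary}
\label{sec:prelim}

\subsection{Notations}
\label{sec:not}

We refer to \cite[Chapters I and II]{V1} for the basic theory. In particular,
irreducible representations of reductive $p$-adic groups are admissible and
have a central character. Normalised parabolic induction $i_{\rP}^{\rH}$ is
exact and transitive, and commutes with the contragredient.

We take $\rM$ to be block diagonal, and put $K'=K\cap\rM'$ for a subgroup $K$
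of $\rM$. This gives bijections between the Levi subgroups, and between the
parabolic subgroups, of $\rM$ and of $\rM'$. Let $\rP$ be a parabolic subgroup
of $\rM$ with Levi factor $\rL$. Then $\rM=\rP\rM'$, and $\rP$ and $\rP'$ have
the same unipotent radical. Hence restriction of functions gives
\begin{equation}
\label{eq:res}
(i_{\rP}^{\rM}\tau)|_{\rM'}\cong i_{\rP'}^{\rM'}(\tau|_{\rL'}),
\qquad \tau\in\Rep(\rL).
\end{equation}

A character of a reductive $p$-adic group $\rH$ is \textbf{unramified} if it
is trivial on the subgroup $\rH^0$ generated by the compact subgroups. The
group $\rL^0$ consists of the elements all of whose blocks have unit
determinant, and $\rL'^0=\rL'\cap\rL^0$. As $k^\times$ is divisible, the
unramified characters of $\rL'$ are exactly the restrictions of those of
$\rL$.

An irreducible representation of $\rH$ is \textbf{supercuspidal} if it is not
a subquotient of any $i_{\rP}^{\rH}\tau$ with $\rP$ proper and $\tau$
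irreducible. A \textbf{supercuspidal pair} $(\rL,\tau)$ consists of a Levi
subgroup and a supercuspidal representation of it. It is a
\textbf{supercuspidal support} of an irreducible representation $\pi$ if $\pi$
is a subquotient of $i_{\rP}^{\rH}\tau$ for some $\rP$ with Levi factor $\rL$.
Every $\pi$ has a supercuspidal support, by exactness and transitivity. The
\textbf{inertial class} of $(\rL,\tau)$ is the set of $\rH$-conjugates of the
pairs $(\rL,\tau\otimes\psi)$, where $\psi$ is an unramified character of
$\rL$. For $\rH=\rM'$, allowing conjugation by $\rM$ gives the $\rM$-inertial
class.

Call a full sub-category of $\Rep(\rH)$ \textbf{closed} if it is stable under
subquotients and arbitrary direct sums. For example, the representations whose
irreducible subquotients lie in a given set form a closed sub-category.

\begin{lem}
\label{lem:crit}
Let $\cC$ be closed, and let $(\cC_\alpha)$ be closed sub-categories of $\cC$,
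no two of which share a non-zero object. Suppose that every object of $\cC$ is
a quotient of a direct sum of objects of the $\cC_\alpha$. Then
$\cC\cong\prod_\alpha\cC_\alpha$, and an object of $\cC$ lies in $\cC_\alpha$
if and only if all its irreducible subquotients do.
\end{lem}

\begin{proof}
The image of a morphism from an object of $\cC_\alpha$ to an object of
$\cC_\beta$ lies in both, so it is zero if $\alpha\ne\beta$. For $V\in\cC$,
let $V_\alpha\in\cC_\alpha$ be the sum of the sub-representations of $V$ lying
in $\cC_\alpha$. By hypothesis $V=\sum V_\alpha$. If
$V_\alpha\cap(V_{\beta_1}+\dots+V_{\beta_r})$ were non-zero with all
$\beta_j\neq\alpha$, it would have an irreducible subquotient, common to
$V_\alpha$ and some $V_{\beta_j}$. So the sum is direct. The last assertion
holds because each non-zero $V_\beta$ has an irreducible subquotient.
\end{proof}

\begin{rem}
\label{rem:factor}
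In any category decomposition of $\Rep(\rH)$, the functors $V\mapsto V_\alpha$
are exact and commute with direct sums. So each factor $\cC_\alpha$ is closed
and stable under extensions. Moreover:
\begin{quote}
$(*)$ If every non-zero vector of $V$ has non-zero image under some morphism
from $V$ to an object of $\cC_\alpha$, then $V\in\cC_\alpha$.
\end{quote}
Indeed, all such morphisms kill $V_\beta$ for $\beta\neq\alpha$.
\end{rem}

\subsection{Representations of $\rM$}

\begin{thm}[\cite{V2}, \cite{He}, \cite{SS}]
\label{thm:GL}
We have $\Rep(\rM)\cong\prod_{\fs}\Rep(\rM)_{\fs}$. Here $\fs$ runs over the
inertial classes of supercuspidal pairs of $\rM$, and $\Rep(\rM)_{\fs}$
consists of the representations whose irreducible subquotients have
supercuspidal support in $\fs$.
\end{thm}

For one general linear group this is the theorem stated in the introduction of
\cite{SS}. For a product, decompose a representation under each factor in
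turn; by functoriality each decomposition is preserved by the other factors.
The pieces are as described, since irreducible representations of a product
are tensor products and parabolic induction is compatible with tensor
products.

\begin{prop}[{\cite[\S2.1.3, Theorem 3.2, Corollary 3.5]{HV}}]
\label{prop:cliff}
Let $\rL$ be a Levi subgroup of $\rM$. If $\tau$ is an irreducible
representation of $\rL$, then $\tau|_{\rL'}$ is semisimple of finite length,
and $\rL$ acts transitively on the set $\cI(\tau)$ of isomorphism classes of
its components. Every irreducible representation of $\rL'$ belongs to some
$\cI(\tau)$.
\end{prop}

See also \cite{Ta} for $\ell=0$ and \cite{C0} for $\ell>0$.

\subsection{Maximal simple $k$-types of $\rM'$}
\label{sec:types}

This subsection is used only in Section \ref{sec:sc}. We say that a
representation \textbf{contains} a representation $\gamma$ of a subgroup if
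$\gamma$ embeds in its restriction.

Let $K$ be a compact open subgroup of $\rM$ or $\rM'$. A finite-dimensional
representation of $K$ is trivial on an open normal pro-$p$ subgroup $K_1$.
Taking $K_1$-invariants is exact, so the representation is projective in
$\Rep(K)$ if and only if it is projective for the finite group $K/K_1$. Thus
each irreducible $\gamma$ has a finite-dimensional indecomposable projective
cover $\cP_\gamma$, and restriction from $K$ to $K'$ preserves
finite-dimensional projective objects.

An irreducible supercuspidal representation $\pi$ of $\rM$ contains a maximal
simple $k$-type $(J,\lambda)$, where $J$ is compact open and $\lambda$ is
irreducible. We use the following facts about these pairs, whose construction
is compatible with $\rM$-conjugation.

\begin{itemize}
\item[(T1)] We have $\lambda=\kappa\otimes\sigma$, where $\sigma$ is inflated
from an irreducible supercuspidal representation of $J/J^1$. Here $J^1$ is an
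open normal pro-$p$ subgroup, and $J/J^1$ is a product of finite general
linear groups (\cite[III.4--5]{V1}, \cite[\S\S5--6]{MS}). All composition
factors of the projective cover $\cP_\sigma$ are isomorphic to $\sigma$
(\cite[III.2.9]{V1}).

\item[(T2)] The projective normaliser $\tilde J$ of $(J,\lambda)$ is a compact
open subgroup of $\rM$ containing $J$, and
$\tilde\lambda=\ind_J^{\tilde J}\lambda$ is irreducible, with semisimple
restriction to $\tilde J'$ (\cite[\S2]{C1}). The irreducible components
$\gamma$ of $\tilde\lambda|_{\tilde J'}$ are the \textbf{types of $\rM'$
defined from} $(J,\lambda)$.

\item[(T3)] Each such $\gamma$ extends to a representation $\Gamma$ of an open
subgroup $N$ of $\rM'$ for which $\ind_N^{\rM'}\Gamma$ is irreducible. The
group $N$ is compact modulo the centre of $\rM'$, and $\tilde J'$ is its
largest compact open subgroup (\cite[Theorem and Definition 1.2]{C1} and
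\cite[\S1]{C0}; see \cite{GR} for $\ell=0$).
\end{itemize}

\section{Category decomposition}
\label{sec:dec}

The \textbf{twist class} $[\rL,\tau]^{tw}$ of a supercuspidal pair of $\rM$ is
the union of the inertial classes of the pairs
$(\rL,\tau\otimes(\chi\circ\det))$, where $\chi$ runs over all smooth
characters of $F^\times$. Grouping the factors in Theorem \ref{thm:GL} gives a
decomposition
\begin{equation}
\label{eq:tw}
\Rep(\rM)\cong\prod_{\ft}\Rep(\rM)_{\ft}
\end{equation}
indexed by twist classes. Twisting by $\chi\circ\det$ commutes with parabolic
induction, so it preserves each $\Rep(\rM)_{\ft}$.

\subsection{Restriction and compact induction}

Write $\res$ for restriction from $\rM$ to $\rM'$, and $\ind$ for compact
induction from $\rM'$ to $\rM$. We have $\rM=\rM'\rtimes D$, where
$D=\{\mathrm{diag}(x,1,\dots,1)\}\cong F^\times$. Restricting functions to $D$
identifies the vector space $\ind V$ with $V\otimes C_c^\infty(F^\times)$,
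functorially in $V$. Hence $\ind$ is exact and commutes with direct sums, and
evaluation at $1$ is an $\rM'$-equivariant surjection
\begin{equation}
\label{eq:ev}
\res\ind V\twoheadrightarrow V.
\end{equation}

\begin{lem}
\label{lem:key}
If $W\in\Rep(\rM)_{\ft}$, then $\ind\res W\in\Rep(\rM)_{\ft}$.
\end{lem}

\begin{proof}
Let $\rM$ act on functions on $F^\times$ by translation through $\det$.
Sending $f$ to the function $\Phi:F^\times\to W$ defined by
$\Phi(\det g)=g^{-1}f(g)$ gives the usual isomorphism of representations of
$\rM$
\[
\ind\res W\cong W\otimes C_c^\infty(F^\times).
\]

Let $\varpi$ be a uniformiser of $F$. For $m\geq1$, the group
$A_m=F^\times/\varpi^{m\mathbb{Z}}$ is abelian and profinite. So
$C^\infty(A_m)$ is a union of finite-dimensional representations whose
composition factors are characters. Therefore $W\otimes C^\infty(A_m)$ is a
union of finite successive extensions of twists $W\otimes(\chi\circ\det)$, and
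it lies in $\Rep(\rM)_{\ft}$.

Consider the $\rM$-morphisms
\[
s_m:W\otimes C_c^\infty(F^\times)\longrightarrow W\otimes C^\infty(A_m),
\qquad (s_m\Phi)(x)=\sum_{j\in\mathbb{Z}}\Phi(x\varpi^{mj}).
\]
If $\Phi\neq0$, its compact support injects into $A_m$ for large $m$, and then
$s_m\Phi\neq0$. We conclude by property $(*)$ of Remark \ref{rem:factor}.
\end{proof}

\begin{prop}
\label{prop:dec}
Let $\cR_{\ft}$ be the full sub-category of those $V\in\Rep(\rM')$ for which
$\ind V\in\Rep(\rM)_{\ft}$. Then $\res$ maps $\Rep(\rM)_{\ft}$ into
$\cR_{\ft}$, and
\[
\Rep(\rM')\cong\prod_{\ft}\cR_{\ft}.
\]
A representation lies in $\cR_{\ft}$ if and only if its irreducible
subquotients do.
\end{prop}

\begin{proof}
The first assertion is Lemma \ref{lem:key}. Each $\cR_{\ft}$ is closed,
because $\ind$ is exact and commutes with direct sums. If $V$ lies in two of
them, then $\ind V=0$, so $V=0$. By \eqref{eq:tw} and \eqref{eq:ev}, any $V$
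is a quotient of $\bigoplus_{\ft}\res\big((\ind V)_{\ft}\big)$, and the
summand indexed by $\ft$ lies in $\cR_{\ft}$. Now apply Lemma \ref{lem:crit}.
\end{proof}

\subsection{Identification of the factors}

For a twist class $\ft$, put
\[
\ft'=\{(\rL',\tau'):\ (\rL,\tau)\in\ft,\ \tau'\in\cI(\tau)\}.
\]
Part 2 of the next lemma is due to Cui (see \cite[\S2.2]{C}). Here it follows
from the decomposition.

\begin{lem}
\label{lem:classes}
\begin{enumerate}
\item If $(\rL',\tau')\in\ft'$, then $i_{\rP'}^{\rM'}\tau'\in\cR_{\ft}$ for
every parabolic subgroup $\rP'$ with Levi factor $\rL'$.
\item Let $\tau$ be an irreducible representation of a Levi subgroup $\rL$ of
$\rM$, and let $\tau'\in\cI(\tau)$. Then $\tau$ is supercuspidal if and only
if $\tau'$ is.
\item The map $\ft\mapsto\ft'$ is a bijection from the set of twist classes
onto $\SC_{\rM'}^{\rM}$.
\end{enumerate}
\end{lem}

\begin{proof}
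1. Take $(\rL,\tau)\in\ft$ with $\tau'\in\cI(\tau)$. By \eqref{eq:res},
$i_{\rP'}^{\rM'}\tau'$ embeds in the restriction of
$i_{\rP}^{\rM}\tau\in\Rep(\rM)_{\ft}$. Apply Proposition \ref{prop:dec}.

2. Suppose that $\tau$ is a subquotient of $i_{\rQ}^{\rL}\tau_1$, with $\rQ$
proper and $\tau_1$ irreducible. By \eqref{eq:res} and Proposition
\ref{prop:cliff}, $\tau'$ is a subquotient of $i_{\rQ'}^{\rL'}\tau_1'$ for
some $\tau_1'\in\cI(\tau_1)$. So if $\tau'$ is supercuspidal, then so is
$\tau$.

Conversely, let $\tau$ be supercuspidal. Take a supercuspidal support
$(\rL_1',\tau_1')$ of $\tau'$, and choose $\tau_1$ with
$\tau_1'\in\cI(\tau_1)$. We have just seen that $\tau_1$ is supercuspidal. By
part 1, with $\rL$ in place of $\rM$, the representation $\tau'$ lies in the
factors of $\Rep(\rL')$ indexed by $[\rL_1,\tau_1]^{tw}$ and by
$[\rL,\tau]^{tw}$. These classes are therefore equal. So $\rL_1=\rL$, and
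$\tau'\cong\tau_1'$ is supercuspidal.

3. Fix $(\rL,\tau)\in\ft$ and $\tau'\in\cI(\tau)$. For $\psi$ unramified,
$\cI(\tau\otimes\psi\otimes(\chi\circ\det))$ is the set of $\rL$-conjugates of
$\tau'\otimes\psi|_{\rL'}$, and $\psi|_{\rL'}$ runs over all unramified
characters of $\rL'$. Hence $\ft'=[\rL',\tau']_{\rM}$, which lies in
$\SC_{\rM'}^{\rM}$ by part 2. The map is surjective by Proposition
\ref{prop:cliff} and part 2. It is injective by part 1, since the non-zero
representation $i_{\rP'}^{\rM'}\tau'$ lies in only one factor.
\end{proof}

\begin{thm}
\label{thm:dec}
For every twist class $\ft$ we have $\cR_{\ft}=\Rep(\rM')_{\ft'}$.
Consequently
\[
\Rep(\rM')\cong\prod_{\ft'\in\SC_{\rM'}^{\rM}}\Rep(\rM')_{\ft'}.
\]
\end{thm}

\begin{proof}
Let $\pi'$ be an irreducible representation of $\rM'$. Any supercuspidal
support of $\pi'$ lies in some $\ft'$ by Lemma \ref{lem:classes}(3), and then
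$\pi'\in\cR_{\ft}$ by Lemma \ref{lem:classes}(1). Since $\pi'$ lies in only
one factor, we have $\pi'\in\cR_{\ft}$ if and only if one, or equivalently
every, supercuspidal support of $\pi'$ lies in $\ft'$. The theorem now follows
from Proposition \ref{prop:dec}.
\end{proof}

This completes the proof of Theorem \ref{thm:A}. Separating the factors with
$\rL'=\rM'$ from the others gives the following.

\begin{cor}
We have $\Rep(\rM')\cong\Rep(\rM')_{\SC}\times\Rep(\rM')_{\text{non-}\SC}$.
All irreducible subquotients of an object of the first factor are
supercuspidal, and an object of the second has no supercuspidal subquotient.
\end{cor}

The version of the theorem in \cite[Theorem 3.15]{C} has a supplement on
resolutions by the injective objects constructed there. These are
contragredients of projective objects, and the supplement is an instance of
the following consequence of Theorem \ref{thm:dec}, which we shall not use.
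For $\ft=[\rL,\tau]^{tw}$, put $\ft^\vee=[\rL,\tau^\vee]^{tw}$.

\begin{cor}
Let $P$ be a projective object of $\cR_{\ft^\vee}$ which maps onto every
irreducible object of $\cR_{\ft^\vee}$. Then $P^\vee$ is an injective object
of $\cR_{\ft}$, and every object of $\cR_{\ft}$ has a resolution by products
of copies of $P^\vee$.
\end{cor}

\begin{proof}
Let $U$ be an open pro-$p$ subgroup of $\rM'$. The projection of
$\ind_U^{\rM'}1$ onto its $\ft$-component gives a central idempotent $e_{\ft}$
of the Hecke algebra of $(\rM',U)$, which projects $V^U$ onto $(V_{\ft})^U$
for every $V$. By Theorem \ref{thm:dec}, the contragredient exchanges the
irreducible objects of $\cR_{\ft}$ and $\cR_{\ft^\vee}$. So $e_{\ft}$ and the
image of $e_{\ft^\vee}$ under $g\mapsto g^{-1}$ agree on all simple modules.
Being central idempotents, they are equal. Thus $e_{\ft}$ is the identity on
$(P^\vee)^U=(P^U)^*$ for every $U$, and $P^\vee\in\cR_{\ft}$.

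The functor $V\mapsto\Hom(V,P^\vee)=\Hom(P,V^\vee)$ is exact, and is non-zero
on the irreducible objects of $\cR_{\ft}$. Hence $P^\vee$ is an injective
cogenerator of $\cR_{\ft}$.
\end{proof}

The projective objects of \cite{C} are direct summands of restrictions of
Helm's projective objects for $\rM$, so Proposition \ref{prop:dec} places them
in the required factors.

\section{Supercuspidal sub-category of $\Rep(\rM')$}
\label{sec:sc}

Fix an irreducible supercuspidal representation $\pi$ of $\rM$, and put
$\ft=[\rM,\pi]^{tw}$. By Theorem \ref{thm:dec}, the irreducible objects of
$\cR_{\ft}$ are the unramified twists of the elements of $\cI(\pi)$, and
$\Rep(\rM')_{\SC}$ is the product of the factors of this form. It is therefore
enough to find the blocks of $\cR_{\ft}$.

In this section a \textbf{type} is a type $(\tilde J',\gamma)$ of $\rM'$
defined from some $(J,\lambda)$ contained in $\pi$. By Frobenius reciprocity
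$\pi$ contains the irreducible representation $\tilde\lambda$, so every type
is contained in an element of $\cI(\pi)$. Conjugating by $\rM$, we see that
every element of $\cI(\pi)$ contains a type.

\subsection{$\rM'$-inertial supercuspidal classes}

The quotient $X=\rM'/\rM'^0$ is free abelian of finite rank. We let $\rM'$ act
on its group algebra $k[X]$ by multiplication. The first lemma goes back to
Bernstein \cite{BD}.

\begin{lem}
\label{lem:unr}
Let $\rho$ be an irreducible representation of $\rM'$.
\begin{enumerate}
\item The irreducible subquotients of $\rho\otimes k[X]$ are exactly the
unramified twists of $\rho$.
\item In any category decomposition of $\Rep(\rM')$, the factor containing
$\rho$ contains $\rho\otimes k[X]$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Every unramified twist is a quotient. Conversely, let $\rho_1$ be an
irreducible subquotient. The centre and $\rM'^0$ generate a normal subgroup of
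finite index in $\rM'$, so $\rho|_{\rM'^0}$ is semisimple of finite length.
The restriction of $\rho\otimes k[X]$ to $\rM'^0$ is a direct sum of copies of
it. Hence $\Hom_{\rM'^0}(\rho,\rho_1)$ is non-zero, and it is
finite-dimensional because $\rho_1$ is admissible. The abelian group $X$ has a
common eigenvector in this space. That eigenvector is an isomorphism from an
unramified twist of $\rho$ to $\rho_1$.

2. Let $\mathfrak m$ be the augmentation ideal of $k[X]$. Each
$\rho\otimes(k[X]/\mathfrak m^j)$ is a finite successive extension of copies
of $\rho$. As $k[X]$ is a noetherian domain, $\bigcap_j\mathfrak m^j=0$. Apply
$(*)$.
\end{proof}

\begin{prop}
\label{prop:nu}
Let $(\tilde J',\gamma)$ be a type, and let $\rho=\ind_N^{\rM'}\Gamma$ be as
in \textup{(T3)}. Then $\ind_{\tilde J'}^{\rM'}\gamma$ embeds in
$\rho\otimes k[X]$. The set $\nu(\gamma)$ of irreducible representations of
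$\rM'$ containing $\gamma$ is the set of unramified twists of $\rho$.
\end{prop}

\begin{proof}
The centre of $\rM'$ meets $\rM'^0$ in a compact group, so $N\cap\rM'^0$ is
compact. It contains $\tilde J'$, and hence equals $\tilde J'$ by (T3). Thus
$N/\tilde J'$ is a subgroup of $X$, and
\[
\ind_{\tilde J'}^{\rM'}\gamma
\cong\ind_N^{\rM'}\big(\Gamma\otimes k[N/\tilde J']\big)
\hookrightarrow\ind_N^{\rM'}\big(\Gamma\otimes k[X]\big)
\cong\rho\otimes k[X].
\]
An irreducible representation containing $\gamma$ is a quotient of
$\ind_{\tilde J'}^{\rM'}\gamma$, so it is an unramified twist of $\rho$ by
Lemma \ref{lem:unr}(1). Conversely, $\rho$ contains $\gamma$, and unramified
characters are trivial on $\tilde J'$.
\end{proof}

\subsection{Supercuspidal blocks of $\Rep(\rM')$}

The relation $\sim$ rests on the following observation from
\cite[Lemma 3.3]{C}. We include the argument.

\begin{lem}
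\label{lem:cover}
If $\gamma$ is a type defined from $(J,\lambda)$, then so is every composition
factor of $\cP_\gamma$.
\end{lem}

\begin{proof}
The functor
$\Hom_J(\kappa\otimes\cP_\sigma,-)=\Hom_{J/J^1}(\cP_\sigma,\Hom_{J^1}(\kappa,-))$
is exact, so $Q=\ind_J^{\tilde J}(\kappa\otimes\cP_\sigma)$ is projective. By
(T1) and (T2), all composition factors of $Q$ are isomorphic to
$\tilde\lambda$. The restriction $Q|_{\tilde J'}$ is projective and maps onto
$\gamma$, so it has $\cP_\gamma$ as a direct summand.
\end{proof}

\begin{defn}[{\cite[\S4.2]{C}}]
\label{def:sim}
On the types defined from a given $(J,\lambda)$, let $\sim$ be the equivalence
relation generated by ``$\delta$ is a composition factor of $\cP_\gamma$''. On
$\cI(\pi)$, let $\sim$ be the equivalence relation generated by ``$\pi_1'$ and
$\pi_2'$ contain equivalent types defined from one $(J,\lambda)$''. Write
$[\pi',\sim]$ for the set of unramified twists of the elements of $\cI(\pi)$
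equivalent to $\pi'$.
\end{defn}

Two elements of $\cI(\pi)$ which differ by an unramified twist contain a
common type, so they are equivalent. Hence the sets $[\pi',\sim]$ partition
the irreducible objects of $\cR_{\ft}$. Each $\nu(\gamma)$ lies in one of
these sets, and equivalent types give the same set.

The next lemma adapts the truncation of central elements to a subgroup that
underlies Brauer's induction of blocks.

\begin{lem}
\label{lem:brauer}
Let $\gamma$ be an irreducible representation of a compact open subgroup $K$
of $\rM'$, and let $\delta$ be a composition factor of $\cP_\gamma$. Then
$\ind_K^{\rM'}\gamma$ and $\ind_K^{\rM'}\delta$ cannot lie in two different
factors of a category decomposition of $\Rep(\rM')$.
\end{lem}

\begin{proof}
Suppose that they do, and let $e$ be the functorial projection onto the factor
containing $\ind_K^{\rM'}\gamma$. For $Y\in\Rep(K)$, let $z_Y$ be the
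composite
\[
Y\longrightarrow\ind_K^{\rM'}Y\xrightarrow{\ e\ }\ind_K^{\rM'}Y
\longrightarrow Y,
\]
where the first map identifies $Y$ with the functions supported on $K$, and
the last is evaluation at $1$. Then $z_\gamma=1$ and $z_\delta=0$. The maps
$z_Y$ are $K$-equivariant and natural in $Y$, so $z_{\cP_\gamma}$ induces
$z_Y$ on every subquotient $Y$ of $\cP_\gamma$. It therefore has both $0$ and
$1$ as eigenvalues. Its generalised eigenspaces then split the indecomposable
representation $\cP_\gamma$, a contradiction.
\end{proof}

\begin{thm}
\label{thm:blocks}
We have $\cR_{\ft}\cong\prod\Rep(\rM')_{[\pi',\sim]}$, where the product is
over the distinct sets $[\pi',\sim]$ with $\pi'\in\cI(\pi)$. Every factor is a
block.
\end{thm}

\begin{proof}
For a type $(\tilde J',\gamma)$, put
$\Pi_\gamma=\ind_{\tilde J'}^{\rM'}\cP_\gamma$, a projective representation of
$\rM'$. It has a finite filtration with quotients
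$\ind_{\tilde J'}^{\rM'}\delta$, where $\delta\sim\gamma$. By Proposition
\ref{prop:nu} and Lemma \ref{lem:unr}(1), the irreducible subquotients of
$\ind_{\tilde J'}^{\rM'}\delta$ lie in $\nu(\delta)$. So $\Pi_\gamma$ belongs
to one of the closed sub-categories $\Rep(\rM')_{[\pi',\sim]}$.

Let $V\in\cR_{\ft}$, and let $V_0$ be the sum of the images of all morphisms
$\Pi_\gamma\to V$, for all types $\gamma$. If $V_0\neq V$, choose
$V_0\subset V_1\subset V_2\subset V$ with $V_2/V_1$ irreducible. This quotient
contains some type $\gamma$, so $\Pi_\gamma$ maps onto it. By projectivity the
map lifts to $V_2$. The image of the lift is not contained in $V_0$, which is
absurd. So $V_0=V$, and Lemma \ref{lem:crit} gives the decomposition.

Now take a category decomposition of $\Rep(\rM')_{[\pi',\sim]}$. Together with
the other factors already found, it gives a decomposition of $\Rep(\rM')$. By
Proposition \ref{prop:nu} and Lemma \ref{lem:unr}, for each type $\gamma$
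there is one factor containing both $\ind_{\tilde J'}^{\rM'}\gamma$ and all of
$\nu(\gamma)$. By Lemma \ref{lem:brauer}, equivalent types give the same
factor. Hence a single factor contains all of $[\pi',\sim]$. The remaining
factors of $\Rep(\rM')_{[\pi',\sim]}$ have no irreducible object, so they are
zero.
\end{proof}

This proves Theorem \ref{thm:B}. A set $[\pi',\sim]$ can contain more than one
$\rM'$-inertial class, as the example at the end of \cite{C} shows.

\end{document}
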